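\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\Rr{\mathbb{R}}
\def\Ee{\mathbb{E}(\kappa,\tau)}
\def\Ll{\mathbb{L}(\kappa,\tau)}
\def\Mm{\mathbb{M}}
\def\Ff{\mathcal{F}}
\def\Kk{\mathcal{K}}
\def\Dd{\mathcal{D}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\pb{\bar\partial}
\def\Ga{\Gamma}
\def\Gb{\bar\Gamma}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Weighted Abresch--Rosenberg differentials and invariant surfaces in Riemannian and Lorentzian homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q$ be the Abresch--Rosenberg differential of a space-like surface in a homogeneous space $\Ee$ or $\Ll$ of non-constant curvature, and let $f$ be any smooth function without zeros. We prove that if $f(H)Q$ is holomorphic, then either the mean curvature $H$ is constant or the surface is invariant under a Killing field. No compactness, completeness or analyticity is assumed. For the two usual normalizations, $Q$ and $Q/(H+i\tau)$, we determine the spaces in which holomorphy forces $H$ to be constant. This answers a question of Fern\'andez and Mira. Every Berger sphere with $\kappa>8\tau^2$ contains an explicit non-CMC torus on which $Q/(H+i\tau)$ is holomorphic, and up to coverings there are no other compact examples.
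\end{abstract}

{\small\noindent{\bf Keywords:} constant mean curvature, quadratic differentials, invariant surfaces, Berger spheres

\noindent{\bf MSC 2020:} 53C42, 53A10, 53C50.}

\section{Introduction}

U. Abresch and H. Rosenberg \cite{AR,AR2} attached to each surface in a homogeneous space $\Ee$ a quadratic differential $Q$, which is holomorphic on surfaces of constant mean curvature (CMC). M. P. Cavalcante and J. H. de Lira carried it over to space-like surfaces in Lorentzian products and obtained a partial converse:

\medskip\noindent{\bf Theorem.} (\cite{CL}, Theorem 7) {\it In a Riemannian or Lorentzian product $\Mm^2(\kappa)\times\Rr$, CMC surfaces have holomorphic $Q$, and compact surfaces with holomorphic $Q$ are CMC.}\medskip

J. M. Manzano \cite{M} defined $Q$ in all the Lorentzian spaces $\Ll$. Put $\eps=1$ for $\Ee$ and $\eps=-1$ for $\Ll$. If $S$ is the shape operator and $\xi$ is the unit vertical field, then
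\[
Q=\big(2(H+i\tau)\la S\pa_z,\pa_z\ra-(\kappa-4\eps\tau^2)\la\xi,\pa_z\ra^2\big)\,dz^2 .
\]
Throughout, $\kappa\ne4\eps\tau^2$, and surfaces are smooth, connected, oriented, immersed, space-like and without boundary.

On a CMC surface it is harmless to multiply $Q$ by a function of $H$, but the converse problem depends on this choice. Two choices have been studied in the Riemannian setting. For $Q$ itself, H. Ara\'ujo and M. L. Leite \cite{AL} described the non-CMC solutions in products. Recently H. Alencar and H. Rosenberg \cite{AlR} settled the problem in every $\Ee$, showing that there are none if $\tau\ne0$. For $\widehat Q=Q/(H+i\tau)$, D. Berdinsky and I. Taimanov \cite{BT} proved the converse in Heisenberg space. I. Fern\'andez and P. Mira \cite{FM} treated $\kappa<0$ and $0<\kappa\le8\tau^2$. They left open $\mathbb S^2\times\Rr$, the Berger spheres with $\kappa>8\tau^2$, and the case of tori when $\tau\ne0$.

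We treat all normalizations and both signatures at once. A {\it weight} is a smooth function $f:I\to\mathbb C\setminus\{0\}$ on an open interval containing the values of $H$. A surface is {\it invariant} if a non-zero Killing field of the ambient space is everywhere tangent to it.

\medskip\noindent{\bf Theorem.} (Theorem 1) {\it If $f(H)Q$ is holomorphic for some weight $f$, then the surface is CMC or invariant. A compact non-CMC surface with this property is a torus.}\medskip

The conclusion cannot be improved, since an invariant surface admits such a weight near each point where $dH$ and $Q$ are non-zero. For a given weight, the theorem reduces the converse problem to ordinary differential equations. For $f=1$ it removes compactness from the theorem of Cavalcante and de Lira, and it gives the Lorentzian counterpart of \cite{AlR}:

\medskip\noindent{\bf Theorem.} (Theorem 2) {\it The differential $Q$ is holomorphic if and only if $H$ is constant, or $\tau=0$ and the surface is locally a graph of constant slope whose level curves have constant geodesic curvature.}\medskip

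For $\widehat Q$ the answer is different. Here we assume $H\ne0$ if $\tau=0$.

\medskip\noindent{\bf Theorem.} (Theorems 3 and 4) {\it Non-CMC surfaces with holomorphic $\widehat Q$ exist exactly in the products with $\kappa<0$, in $\Ee$ with $\kappa>8\tau^2>0$, and in $\Ll$ with $\tau\ne0$, $\kappa>-4\tau^2$. Up to isometries, the compact ones are the finite coverings of the immersed torus
\[
|4z_1z_2+1-\varrho|=1+\varrho,\qquad \varrho=\frac{4\tau^2}{\kappa-4\tau^2},
\]
in the Berger sphere $\mathbb S^3\subset\mathbb C^2$ with $\kappa>8\tau^2$.}\medskip

This settles the cases left open in \cite{FM}. It also shows that the exceptional family proposed there for $\kappa<0$, $\tau\ne0$ is empty (Remark 2).

Section 2 contains the structure equations. In Section 3 we prove that the geometry is constant along the regular level curves of $H$. The frame adapted to $\nabla H$ appears in \cite{CL} and \cite{AlR}. The idea of passing to a differential field and using Puiseux series is due to Alencar and Rosenberg \cite{AlR}, who applied it to $f=1$, $\eps=1$. Section 4 extends the symmetry across the critical set of $H$, and Section 5 deals with $Q$ and $\widehat Q$.

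\section{Hopf differentials in $\Ee$ and $\Ll$}

\subsection{The structure equations}

Let $\Mm$ denote $\Ee$ or $\Ll$. It is the simply connected homogeneous space whose metric is locally
\begin{equation}\label{metric}
dr^2+\mathrm{cs}^2(r)\,d\vartheta^2+\eps\big(dt+2\tau\,\mathrm{sn}(r)\,d\vartheta\big)^2,
\end{equation}
where $\mathrm{sn}''=-\kappa\,\mathrm{sn}$, $\mathrm{sn}(0)=0$, $\mathrm{cs}=\mathrm{sn}'$ and $\mathrm{cs}(0)=1$. We put $\xi=\pa_t$ and orient $\Mm$ so that $\la D_v\xi,v'\ra=\tau\,\mathrm{vol}(v,\xi,v')$. Set
\[
c=\kappa/4-\eps\tau^2\neq0 .
\]
The Ricci tensor is $(\kappa-2\eps\tau^2)\la\cdot,\cdot\ra-4\eps c\la\xi,\cdot\ra^2$. In particular, Killing fields preserve $\xi$.

Let $\Sigma$ be a surface with complex structure $J$ and positive unit normal $N$. Put $S=-DN$, $H=\frac12\mathrm{tr}\,S$ and $\xi=T+uN$. Then $|T|^2=\eps(1-u^2)$. The formula for $D\xi$ and the equations of Codazzi and Gauss give (see \cite{D} for $\eps=1$)
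\begin{gather*}
\nabla_vT=u(Sv-\tau Jv),\qquad du(v)=-\eps\la Sv-\tau Jv,T\ra,\\
\mathrm{div}\,S=2\,dH+4cu\la T,\cdot\ra,\qquad K=\eps(\det S+\tau^2)+4cu^2 .
\end{gather*}

\begin{lemma}\label{cong}
Two immersions of $\Sigma$ with the same metric and the same $S,T,u$ differ by an isometry of $\Mm$. Hence a vector field on $\Sigma$ whose flow preserves these data is the restriction of a Killing field of $\Mm$.
\end{lemma}

\noindent{\it Proof.} The isometries preserving $\xi$ and the orientation are transitive and include the rotations about $\xi$. So we may match the adapted frames of the two immersions at one point. Along any curve, position and frame then solve the same Gauss--Weingarten system. $\square$\medskip

Take a positive orthonormal frame $e_1,e_2$ with coframe $\theta^1,\theta^2$. Write $\pa=e_1-ie_2$, $\theta=\theta^1+i\theta^2$ and $\nabla_{\pb}\pa=\Ga\pa$. Thus $\Ga=i\la\nabla_{e_1}e_1,e_2\ra-\la\nabla_{e_2}e_1,e_2\ra$. With
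\[
k=H+i\tau,\qquad Z=\la T,\pa\ra,\qquad P=\tfrac12\la S\pa,\pa\ra,
\]
the equations become
\begin{gather}
\pb Z=\Ga Z+2uk,\qquad \pa Z=-\Gb Z+2uP,\label{Z}\\
\pa u=-\eps(\bar kZ+P\bar Z),\qquad Z\bar Z=\eps(1-u^2),\label{u}\\
\pb P=2\Ga P+\pa H+4cuZ,\label{cod}\\
\pa\Ga+\pb\Gb-2\Ga\Gb=2K,\qquad K=\eps(k\bar k-P\bar P)+4cu^2 .\label{gauss}
\end{gather}
Put $E=\pb-\pa=2ie_2$ and $G=\Ga-\Gb$. Since $[\pa,\pb]=\Gb\pb-\Ga\pa$, we have
\begin{equation}\label{comm}
[E,\pb]=G\pb-\Ga E .
\end{equation}
Finally, $Q=q\,\theta^2$ with $q=kP-cZ^2$. By (\ref{Z}) and (\ref{cod}),
\begin{equation}\label{dq}
\pb q-2\Ga q=P\,\pb H+k\,\pa H .
\end{equation}
The left side vanishes exactly when $Q$ is holomorphic. So $f(H)Q$ is holomorphic on every CMC surface.

\subsection{The frame adapted to the mean curvature}

On $\Omega=\{dH\ne0\}$ we take $w=|\nabla H|$ and $e_1=\nabla H/w$, so that $\pa H=\pb H=w$. We write $\pa\log g$ for $\pa g/g$, and put $\eta=\pb\log w$. Applying (\ref{comm}) to $H$ and to $\log w$ gives
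\begin{equation}\label{w}
Ew=Gw,\qquad E\eta-\pb G=G(\eta-\Ga).
\end{equation}
Let $\mu=f'(H)/f(H)$ and $X=k^2+cZ^2$. By (\ref{dq}), $f(H)Q$ is holomorphic if and only if $P+k=-\mu q$ on $\Omega$. Since $q=k(P+k)-X$, this implies
\begin{equation}\label{hol}
X=-(1+\mu k)\,q ,
\end{equation}
and the two conditions are equivalent where $k\ne0$.

\section{Level curves of the mean curvature}

\begin{proposition}\label{main}
If $f(H)Q$ is holomorphic, then $u,Z,P,w$ are annihilated by $e_2$ on $\Omega$, and $Q$ does not vanish on any non-empty open subset of $\Omega$.
\end{proposition}

The proof occupies this section.

\subsection{A differential field}

Consider the ring of functions on $\Omega$ generated over $\mathbb Q(i,c,\tau)$ by $H$, $w$, $u$, $Z$, $P$, $\Ga$, $\mu$, their conjugates, and all their iterated derivatives by $\pa,\pb$. This ring is countable. By Baire's theorem, the points lying on the boundary of no zero set of its elements are dense in $\Omega$. It suffices to argue at such a point.

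Each element of the ring either vanishes near this point or is non-zero at it. So the germs generate a field $\Kk$ of smooth germs, stable under $\pa$, $\pb$ and conjugation. The subfield $\Ff=\ker E$ is algebraically closed in $\Kk$ and contains $H$ and $\mu$. By (\ref{comm}) and (\ref{w}), it carries the derivation
\[
g'=\pa g/w=\pb g/w,\qquad H'=1 .
\]
We must prove that $u,Z,P,w\in\Ff$ and $q\ne0$. Note that $k\ne0$, and hence $Z\neq0$ by (\ref{Z}) and (\ref{u}). All equations may be conjugated. We use this symmetry between barred and unbarred quantities freely.

\subsection{The case $X=0$}

Here $Z=\zeta k$ for a constant $\zeta$ with $\zeta^2=-1/c$. From (\ref{Z}) and (\ref{u}),
\begin{equation}\label{X0}
u^2=1-\eps|k|^2/|c|,\qquad \Ga=w/k-2u/\zeta .
\end{equation}
So $u,Z\in\Ff$, and $u,u'\ne0$. Also by (\ref{u}),
\[
-\bar Z(P+k)=n:=\eps u'w+j,\qquad j=(\zeta-\bar\zeta)|k|^2 .
\]
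As $j$ is imaginary, $n\ne0$, and so $q=k(P+k)\ne0$. When $X\ne0$, (\ref{hol}) gives $q\ne0$ as well. This proves the last assertion of the proposition.

Equation (\ref{cod}) now reads $\pb(P+k)=2\Ga(P+k)$, that is, $\pb n=(2\Ga+w/\bar k)n$. Hence $\eta=d_2w+d_1+d_0/w$ and $G=g_1w+g_0$, with coefficients in $\Ff$, where
\[
d_0=-\frac{4\eps uj}{\zeta u'},\qquad g_0=2u\Big(\frac1{\bar\zeta}-\frac1\zeta\Big),\qquad d_1=-\frac{4u}\zeta\ \text{ if } j=0 .
\]
Suppose $w\notin\Ff$. Then (\ref{w}) is an identity of Laurent polynomials in $w$:
\[
G(d_2w-d_0/w)-g_1w\eta-g_1'w^2-g_0'w=G(\eta-\Ga).
\]
The coefficient of $w^{-1}$ gives $g_0d_0=0$. So $\zeta$ is real and $j=g_0=d_0=0$. The coefficient of $w$ then gives $g_1(2d_1+2u/\zeta)=0$, so $g_1=0$. Thus $Ew=0$, a contradiction. Therefore $w\in\Ff$, and $P\in\Ff$ too.

\subsection{The case $X\ne0$: series expansions}

If $u=0$, then $\xi$ is tangent to $\Sigma$. Its flow preserves all the data, so it is parallel to $e_2$ and we are done. Assume $u\ne0$.

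By (\ref{hol}), $1+\mu k\ne0$. Put $\nu=\mu/(1+\mu k)\in\Ff$. Then
\[
P=-k+\nu X=a+bZ^2,\qquad a=k(\nu k-1)\ne0,\quad b=c\nu .
\]
Substitution in (\ref{Z})--(\ref{cod}) yields
\begin{gather}
\Ga=wM+2cuZ/k,\qquad M=1/k+mX,\quad m=\nu'/(2a),\label{Ga}\\
\pb\log Z=\Ga+2uk/Z,\qquad \pa\log Z=-\Gb+2buZ+2au/Z,\label{logZ}\\
\pa u=(bu^2-b-\eps\bar k)Z-\eps a\bar Z,\label{du}\\
Eu=pZ-\bar p\bar Z,\qquad p=\eps(\bar k-\bar a)+b(1-u^2),\label{Eu}\\
\pb\log X=2\Ga-2k^2mw .\label{logX}
\end{gather}
If $u,Z\in\Ff$, then $P\in\Ff$. Moreover $w(Z'/Z-M)=2uX/(kZ)\ne0$, so $w\in\Ff$. It remains to show that $\Ff(u,Z)$ cannot have transcendence degree $1$ or $2$ over $\Ff$.

Let $x_1,\dots,x_d\in\Kk$ be algebraically independent over $\Ff$. For $g$ algebraic over $\Ff(x_1,\dots,x_d)$ we have the chain rule
\[
\pa g=w\,g_H+\sum g_{x_i}\pa x_i .
\]
Here $g\mapsto g_H$ is the extension of the derivation of $\Ff$ that kills the $x_i$.

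Assign to the $x_i$ real degrees that are linearly independent over $\mathbb Q$. The Hahn series $\sum g_nx^n$, with $n\in\mathbb Q^d$, coefficients in the algebraic closure of $\Ff$ and terms of decreasing degree, form an algebraically closed field \cite{Mac}. So we may embed in it any algebraic extension of $\Ff(x_1,\dots,x_d)$. By uniqueness of the extension of derivations, $g_H$ and $g_{x_i}$ are computed term by term.

We write $g=O(h)$, $g=o(h)$, $g\asymp h$ when $\deg g$ is at most, less than, or equal to $\deg h$. We write $g\sim h$ when $g-h=o(h)$. If $g\asymp x^n$, then
\begin{equation}\label{rule}
\pa\log g=O(w)+\sum\big(n_i+o(1)\big)\,\pa\log x_i .
\end{equation}
The same holds for $\pb$, and for $E$ without the term $O(w)$. For $d=1$ these are Puiseux expansions at a place of a function field, and any function with a zero or a pole there may serve as $x_1$. The constant term of $g=O(1)$ is denoted by $g_*$. We put $\ell=\pa\log u$.

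\subsection{Transcendence degree one}

We first check that $w$ is algebraic over $\Ff(u,Z)$. If $u\in\Ff$, then $Z\notin\Ff$ and $Z\bar Z\in\Ff$, so (\ref{Eu}) forces $p=0$. Then (\ref{du}) becomes
\begin{equation}\label{uF}
wu'=-\eps(\bar aZ+a\bar Z)\neq0 .
\end{equation}
If $u\notin\Ff$, take $x_1=u$ with $\deg u=1$. Were $w$ transcendental, the coefficients of $w$ in $\pb Z$ would give $M=Z_H/Z$, and likewise $\bar M=\bar Z_H/\bar Z$. Then $M,\bar M=O(1)$, while $Z$ or $\bar Z$ has positive degree, so $m=0$. Also $M+\bar M=(Z\bar Z)_H/(Z\bar Z)=0$. This contradicts $M=1/k$.

So $\Ff(u,Z,w)$ is a function field in one variable, stable under $\pa$ and $\pb$.

\begin{lemma}\label{zero}
At a zero of $w$ where $u,Z,\bar Z$ are finite, the functions $u$, $\pa u$ and $\pb u$ vanish.
\end{lemma}

\noindent{\it Proof.} Expand in $w$. Since $w\notin\Ff$, we have $G\ne0$, say $G\asymp w^n$ with $n\ge0$. Dividing the second equation in (\ref{w}) by $G$ gives
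\[
w\eta_w-(n+1+o(1))\eta+\Ga=O(w).
\]
Hence $\eta$ is finite and $\Ga_*=(n+1)\eta_*$. The same holds for $\bar\eta$. So $\pa g$ and $\pb g$ vanish at the place whenever $g$ is finite there. Taking $g=Z,\bar Z$ in (\ref{Z}) gives $u_*X_*=u_*\bar X_*=0$.

Suppose $u_*\ne0$. Then $X_*=0$ and $\Ga_*=2cu_*Z_*/k\ne0$. By (\ref{logX}) and (\ref{rule}), $X\asymp w^{2n+2}$, and likewise for $\bar X$. Therefore $Z,\bar Z,P,u$ differ from their constant terms by $O(w^2)$. By (\ref{u}), so does $\pa u$. On the other hand $\pa u=u_*'w+O(w^2)$, and $u_*'\ne0$ because $u_*^2=1\pm|k|^2/c$. This is a contradiction. $\square$\medskip

If $u\in\Ff$, then (\ref{uF}) shows that $w$ has a zero at which $Z$ and $\bar Z$ are finite. This contradicts the lemma, since $u\neq0$.

So $u\notin\Ff$ and $\chi=E\log u\ne0$. At a pole of $u$ we expand in $u$, with $\deg u=1$. By symmetry we may assume $\deg Z=1+s$ and $\deg\bar Z=1-s$ with $s\ge0$. Let $r=\deg w$. By (\ref{logZ}), (\ref{w}) and (\ref{rule}),
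\begin{equation}\label{pole}
\Ga+2uk/Z=O(w)+(1+s+o(1))\bar\ell,\qquad G=(r+o(1))\chi .
\end{equation}
By (\ref{du}), $\ell=buZ+o(uZ)$ and $\bar\ell=\bar bu\bar Z+o(uZ)$. There are three cases.

\medskip\noindent{\it Case $\nu'\ne0$.} Now $b\ne0$ and $M\asymp Z^2$. We have $w=O(u/Z)$, since otherwise $\Ga\sim wM$ would dominate the other terms in the first equation of (\ref{pole}).

If $s>0$, that equation gives $\Ga=o(uZ)$. So $w\asymp u/Z$ and $r=-s\ne0$. Then $\Gb=o(uZ)$ as well, whereas $G\sim r\chi\asymp uZ$. This is impossible.

If $s=0$, then $r\le0$, $\Ga\sim\bar\ell\asymp u^2$ and $\Gb\sim\ell$. So $G=\chi+o(u^2)$. Comparison with (\ref{pole}) shows that $n=\deg\chi<2$. By (\ref{comm}),
\[
E\bar\ell-\pb\chi=G\bar\ell-\Ga\chi .
\]
Dividing by $\chi\bar\ell$ and using (\ref{rule}), we get $2-n=r-1$. Thus $n\ge3$, a contradiction.

\medskip\noindent{\it Case $\nu$ a non-zero constant.} Now $M=1/k$. Suppose $w=O(1)$ at a pole of $u$. Then (\ref{pole}) forces $s=0$ and $2cZ/k\sim\bar b\bar Z$. By symmetry $2c\bar Z/\bar k\sim bZ$. Hence $|k\nu|=2$, which is false because $H$ is not constant. So every pole of $u$ is a pole of $w$. Consequently $w$ has a zero, and $u$ is finite there.

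Suppose $Z$ has a pole at this zero. Then $\pb\log Z=O(Z)$, and expansion in $Z$ gives $\pb u=o(Z)$. But the conjugate of (\ref{du}) gives $\pb u\sim-\eps\bar aZ$. So $Z$ is finite, and so is $\bar Z$.

By Lemma \ref{zero} and (\ref{du}), $Z_*\bar Z_*=\eps$ and $(b+\eps\bar k)Z_*=-\eps a\bar Z_*$. Multiplying by the conjugate relation, we obtain $|b+\eps\bar k|^2=|a|^2$. The two sides are polynomials in $H$ of degrees $2$ and $4$, a contradiction.

\medskip\noindent{\it Case $\nu=0$.} Now $P=-k$, $(\pa+\pb)u=0$ and $\chi=2\eps(\bar kZ-k\bar Z)/u$. By (\ref{logZ}),
\[
\Ga+\Gb+4uk/Z=E\log Z=(1+s+o(1))\chi .
\]
Together with (\ref{pole}), this gives $\Ga,\Gb=O(Z/u)$. By (\ref{Ga}), $w\sim-2cuZ$ and
\begin{equation}\label{diff}
2cu(Z-\bar Z)=HG+i\tau(\Ga+\Gb)=O(Z/u).
\end{equation}
So $Z\sim\bar Z\sim\zeta u$ with $\zeta^2=-\eps$, and $r=2$.

If $\tau=0$, then (\ref{diff}) reads $u(Z-\bar Z)=O((Z-\bar Z)/u)$. This forces $Z=\bar Z$ and $\chi=0$, which was excluded. If $\tau\ne0$, we find in turn
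\[
\chi\sim\frac{4i\tau}\zeta,\qquad G\sim\frac{8i\tau}\zeta,\qquad \Ga+\Gb\sim-\frac{4H}\zeta,\qquad \frac Z{\bar Z}-1\sim\frac{2i\tau H}{c\zeta^2u^2}.
\]
But (\ref{logZ}) gives $2G=(\pa+\pb)\log(Z/\bar Z)=2w\,(\log(Z/\bar Z))_H$. Hence $G\sim-4i\tau/\zeta$, again a contradiction.

\subsection{Transcendence degree two}

Now $u$ and $Z$ are algebraically independent over $\Ff$. In the first three cases below we take $\deg u=1$ and $\deg Z=1+s$, with $s\in(0,1)$ irrational. With $L=buZ$ we then have
\begin{gather*}
\ell=L+o(uZ),\qquad\bar\ell=o(uZ),\qquad K=O(u^4)=o(u^2Z^2),\\
\pa\log Z=-\Gb+2L+o(uZ),\qquad\pb\log Z=\Ga+o(1).
\end{gather*}
If $\nu'\ne0$, then $M\asymp Z^2$ and $\bar M\asymp u^4Z^{-2}$. In all cases $M+\bar M\ne0$. By (\ref{gauss}), (\ref{w}) and (\ref{Ga}), $(M+\bar M)w\eta$ is a polynomial in $w$ over $\Ff(u,Z)$. So $\Ff(u,Z,w)$ is stable under $\pa$ and $\pb$.

\medskip\noindent{\it Case $\nu'\ne0$, $w$ algebraic over $\Ff(u,Z)$.} Let $w\asymp u^{r_1}Z^{r_2}$. The equation $Ew=Gw$ reads
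\begin{equation}\label{r12}
-(r_1+o(1))L+(r_2+o(1))(\Ga+\Gb-2L)=\Ga-\Gb+o(L).
\end{equation}
Suppose first that $wZ^2=O(L)$. Then $\Ga=O(L)$ and $w,\Gb=o(L)$. If $\Ga=o(L)$, then $w\asymp u/Z$, and (\ref{r12}) gives $L=o(L)$. So $\Ga\asymp uZ$ and $\pa\Ga\sim3L\Ga$. The other terms of (\ref{gauss}) are $o(L^2)$, a contradiction.

Suppose next that $L=o(wZ^2)$. Then $\Ga\sim wM$ dominates $L$, $\Gb$ and $w$. So $r_2=1$ by (\ref{r12}), and then $r_1>-1-2s>-3$. Put $B=w\bar M\asymp u^{r_1+4}Z^{-1}$, so that $\Gb=B+o(L)$ and $w=o(B)$. Up to errors $o(L)+o(B)$, (\ref{rule}) gives
\[
\pa\Ga/\Ga=(r_1+6)L-3B,\qquad \pb\Gb/\Ga=-B .
\]
Hence (\ref{gauss}) yields $(r_1+6)L\sim6B$. This is impossible, as the exponents of $Z$ are $1$ and $-1$.

\medskip\noindent{\it Case $\nu'\ne0$, $w$ transcendental.} Give $w$ a very large degree. Then $\Ga\asymp wZ^2$ and $\Gb\asymp wu^4Z^{-2}=o(\Ga)$, and both dominate $w$ and $L$. Since $\eta=\bar\eta+G$, (\ref{rule}) gives
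\[
\pa\log\Ga=(1+o(1))\bar\eta-(2+o(1))\Gb,\qquad \pb\log\Gb=(1+o(1))\bar\eta-(1+o(1))\Ga .
\]
So $\bar\eta\sim5\Gb$ by (\ref{gauss}). It follows that $E\bar\eta\sim-5\Ga\Gb$ and $\pa G\sim3\Ga\Gb$. The conjugate of (\ref{w}) is $E\bar\eta-\pa G=G(\bar\eta-\Gb)$, and its leading terms give $-8=4$.

\medskip\noindent{\it Case $\nu$ constant, $w$ transcendental.} A subscript $0$ will mean that $w$ is set equal to $0$ in (\ref{Ga})--(\ref{Eu}). Thus $\Ga_0=2cuZ/k$. Let $\beta$ be the coefficient of $w^{-1}$ in $\eta$. By (\ref{gauss}) and (\ref{w}),
\[
(1/k+1/\bar k)\beta=2\Ga_0\Gb_0+2K-\pa_0\Ga_0-\pb_0\Gb_0,\qquad E_0\beta=2G_0\beta .
\]
If $\nu\ne0$, the first equation gives $\beta\asymp L\Ga_0\asymp u^2Z^2$, so $E_0\log\beta=2\Ga_0-6L+o(\Ga_0)$. If $\nu=0$, its right side is $\sim4\Ga_0\Gb_0\asymp u^4$, so $E_0\log\beta=o(\Ga_0)$. Both contradict the second equation, because $G_0\sim\Ga_0$.

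\medskip\noindent{\it Case $\nu$ constant, $w$ algebraic.} This time we use Puiseux series in $1/Z$ with coefficients algebraic over $\Ff(u)$, differentiated by the chain rule. Let $w\asymp Z^r$. We have
\begin{gather*}
\Ga=(w+2cuZ)/k,\qquad\Gb=w/\bar k+O(Z^{-1}),\qquad Eu=pZ+O(Z^{-1}),\\
E\log Z=\Ga+\Gb-2buZ+O(Z^{-1}),\qquad K=-\eps\bar abZ^2+O(1).
\end{gather*}
If $r>1$, then $Ew=Gw$ gives $r(k+\bar k)=\bar k-k$, which is false. If $r<1$, the coefficient of $Z^2$ in (\ref{gauss}) gives
\[
(c/k)(3bu^2-b-\eps\bar k)=-\eps\bar ab .
\]
This forces $b=0$ and then $\bar k=0$, which is also false.

So $r=1$. Write $\Gb\sim hZ$ and $\Ga=gZ+o(Z)$, where $h\ne0$ and $kg=\bar kh+2cu$. Since $p_u=-2bu$, the equation $Ew=Gw$ gives $(ph)_u=-2h^2$. That is,
\[
\big(1/(ph)\big)_u=2/p^2 .
\]
If $\nu\ne0$, then $p=\eps(2\bar k-\bar\nu\bar k^2)+b-bu^2$ has two simple roots in $u$. The residues of $p^{-2}$ there are non-zero, so $p^{-2}$ has no algebraic primitive. Hence $\nu=0$, $p=2\eps\bar k$ and $h=\eps\bar k/(u+C)$, with $C$ algebraic over $\Ff$. The coefficient of $Z^2$ in (\ref{gauss}) now gives
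\[
\bar kh\,(g+h)_H+\eps\bar k\,(h-g)_u=2gh .
\]
At $u=\infty$ we have $h\sim\eps\bar k/u$ and $g\sim2cu/k$, and this equation gives $\bar k/k=-3$. This last contradiction proves Proposition \ref{main}. $\square$

\section{Invariant surfaces}

\begin{theorem}
Suppose that $\Phi=f(H)Q$ is holomorphic on $\Sigma$ for some weight $f$, and that $H$ is not constant. Then $\Sigma$ is invariant and $Q$ has no zeros. If $\Sigma$ is compact, it is a torus.

Conversely, on an invariant surface, each point where $dH\neq0$ and $Q\ne0$ has a neighborhood on which $f(H)Q$ is holomorphic for some weight $f$.
\end{theorem}

\noindent{\it Proof.} For the converse, the Killing field does not vanish at the point, since $dH\neq0$ there. Take a conformal parameter in which this field is $\pa_y$. Then $Q=g(H)\,dz^2$, and $f=1/g$ works.

We turn to the direct statement. By Proposition \ref{main}, (\ref{w}) and (\ref{Z}), $\Ga$ is real and $e_2\Ga=0$ on $\Omega$. Locally, choose a positive function $\phi$ of $H$ with $e_1\phi=-\Ga\phi$. The field $\phi e_2$ commutes with $e_1$ and $e_2$, and its flow preserves all the data. By Lemma \ref{cong}, it comes from a Killing field. We must extend this symmetry beyond $\Omega$.

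Since $\Phi\not\equiv0$, the set $\Sigma^*=\{\Phi\ne0\}$ is connected. A {\it flat disc} is a round disc in a parameter $z$ with $\Phi=dz^2$. Let $\lambda|dz|^2$ be the metric. Put $\Dd=(\lambda,H,u,Z,P)$, where $Z$ and $P$ now refer to the coordinate frame. We shall find a constant $\delta$ with $|\delta|=1$ such that
\begin{equation}\label{delta}
\Dd_z=\delta\,\Dd_{\bar z}
\end{equation}
in all flat discs. This says that $\Dd$ is constant along the lines of one direction. The local Killing fields on $\Omega$ preserve $\Phi$, so they are translations in $z$. Thus (\ref{delta}) holds on $\Omega\cap\Sigma^*$ with $\delta$ locally constant. There, with $g=1/f$, equation (\ref{hol}) becomes
\begin{equation}\label{dir}
\lambda k^2\delta=kg'(H)-g(H)-c\lambda Z^2 .
\end{equation}
Let $R\subset\Sigma^*$ be the open set where $d\Dd\ne0$.

\medskip\noindent{\it Step 1. Equation (\ref{delta}) holds on $R$ with $\delta$ locally constant.} As $dH$ is constant along its level lines, $\Omega$ meets each flat disc in a union of disjoint chords. Passing to limits, the same is true of $\overline\Omega$. If $v$ is the direction of one of these chords, then $\pa_v\Dd$ vanishes to infinite order along it.

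Each component $C$ of $\Sigma^*\setminus\overline\Omega$ contains one side of such a chord. On $C$ the function $H$ is constant, so (\ref{Z})--(\ref{gauss}) express the flat Laplacian of $\Dd$ smoothly in terms of $\Dd$ and $d\Dd$. Hence $W=\pa_v\Dd$ satisfies $|\Delta W|\le A(|W|+|dW|)$ with $A$ locally bounded. A solution of this inequality that vanishes on an open set vanishes on the whole domain \cite{Ar}. Extending $W$ by zero across the chord, we conclude that (\ref{delta}) holds on $C$ with a constant $\delta$.

So on $R$ the kernel of $d\Dd$ is a smooth line field. It is locally constant on a dense open set, and hence on all of $R$.

\medskip\noindent{\it Step 2. Strips.} At a point of $\Sigma^*\setminus R$, (\ref{Z}) and (\ref{cod}) give $uk=uZ=0$. Since $Q\ne0$, we get $u=0$. So $\eps=1$ and $|Z|=1$ there.

Consider a strip of parallel chords on which (\ref{delta}) holds, bounded by a chord where $d\Dd=0$. Rotate the frame by a constant angle so that $e_1$ is normal to the chords. Then
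\begin{equation}\label{ode}
\begin{gathered}
e_1Z=u(P+k),\qquad \Ga Z=u(P-k),\qquad e_1\lambda=-2\Ga\lambda,\\
e_1u=-\bar kZ-P\bar Z,\qquad e_1(P-H)=2\Ga P+4cuZ .
\end{gathered}
\end{equation}
If $H$ is constant near the boundary chord, this is an autonomous system starting at an equilibrium. In that case $\Dd$ is constant near the chord.

\medskip\noindent{\it Step 3. Points where $k\ne0$.} Solving (\ref{dir}) for $\delta$ defines a smooth function $\Lambda$ of $\Dd$. Outside $R$ we have $d\Lambda=0$, and there we define $\delta=\Lambda$.

In a small flat disc, each component of $R$ is a strip. By Step 2, points of $\Omega$ in the strip accumulate at its boundary chords. So its value of $\delta$ equals the value of $\Lambda$ on those chords. Along any segment, $\delta$ is therefore Lipschitz with derivative zero almost everywhere. Hence $\delta$ is locally constant on the complement of $B=\{k=0\}\cap(\Sigma^*\setminus R)$.

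\medskip\noindent{\it Step 4. The set $B$.} If $B$ is not empty, then $\tau=0$. On $B$ we have $u=P=0$ and $c\lambda Z^2=-g(0)$, so $\lambda=|g(0)/c|$.

In a flat disc meeting $B$, each component of the complement of $B$ is a strip bounded by a chord in $B$. Let $s$ be the distance to this chord, and let $h(s)=\max_{[0,s]}|H|$. By Step 2, $h(s)>0$ for $s>0$. With $O(\cdot)$ in its usual sense, Gronwall's inequality and (\ref{ode}) give $|u|+|P-H|=O(sh)$. Using (\ref{ode}) again, $Z$ and $\lambda$ differ from their boundary values by $O(s^2h^2)$.

The first points at which $|H|$ reaches a given small value lie in $\overline\Omega$, and $|H|=h$ at them. There (\ref{dir}) becomes
\[
\lambda H^2\delta=\tfrac12g''(0)H^2+o(H^2).
\]
So on every such strip $\delta=|c|\,g''(0)/(2|g(0)|)$. We give $\delta$ this value on $B$.

\medskip
Now $\delta$ is locally constant on $\Sigma^*$, hence constant, and (\ref{delta}) holds everywhere. By Lemma \ref{cong}, the unit translation along the chords in each flat disc comes from a Killing field $Y$ of $\Mm$. A Killing field is determined by its values on a piece of surface. So $Y$ is, up to sign, the same for all flat discs. By continuity, $Y$ is tangent to $\Sigma$ and $|\Phi(Y,Y)|=1$ on all of $\Sigma$. In particular, neither $Q$ nor $Y$ has zeros on $\Sigma$. If $\Sigma$ is compact, it is therefore a torus. $\square$

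\medskip\noindent{\it Remark 1.} The hypothesis $c\ne0$ is needed. In $\Rr^3$ take the cone $e^x\alpha(y)$, where $\alpha$ is a unit speed spherical curve with geodesic curvature $e^y$. Then $2H=e^{y-x}$ and $(2H)^{i-1}Q=-\frac14e^{(1-i)z}dz^2$ is holomorphic. The only fields preserving $H$ and the curvature lines are the multiples of $\pa_x+\pa_y$, which dilate the metric. So the cone is not invariant.

\section{Examples and structure of the non-CMC surfaces}

We return to the frame of Section 2.2. By Proposition \ref{main}, $Eu=0$ and $\Ga$ is real on $\Omega$.

\subsection{The differential $Q$}

Let $f=1$, so that $P=-k$ on $\Omega$. The equation $Eu=0$ says that $\bar kZ$ is real, and (\ref{cod}) gives $k\Ga=w+2cuZ$. Hence $w/k$ is real. Thus $\Omega$ is empty unless $\tau=0$.

Let $\tau=0$. Then $Z$ is real and $\pa u=0$. So $u$ and $Z\ne0$ are constant on each component of $\Omega$. By (\ref{Z}), $\Ga Z=-2uH$, and therefore
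\[
w=-2u\,(H^2+cZ^2)/Z .
\]
In particular $u\ne0$, and $|dw|\le Aw$ on $\Omega$ with $A$ bounded along any compact path. So $w$ cannot tend to zero at the end of a path in $\Omega$. It follows that $\Omega=\Sigma$ if $H$ is not constant.

Since $T=Ze_1$, the surface is locally a graph $t=t_0+mr$. Here $m\ne0$ is a constant with $1+\eps m^2>0$, and $r$ is the signed distance to a curve in $\Mm^2(\kappa)$. For any such graph, $2H$ is a non-zero constant times the geodesic curvature of the level curves of $r$. So each of these curves has constant curvature.

Conversely, on a graph of this kind $Se_1=0$ and $e_2H=0$, where $e_1$ is tangent to the rulings. So $Q$ is holomorphic by (\ref{dq}). As $\kappa\ne0$, the function $H$ is constant only when the level curves are horocycles. We have proved:

\begin{theorem}
If $\tau\ne0$, then $Q$ is holomorphic if and only if $H$ is constant. If $\tau=0$, the only other surfaces with holomorphic $Q$ are locally the graphs $t=t_0+mr$, where $m\ne0$, $1+\eps m^2>0$, and $r$ is the signed distance to a curve of constant geodesic curvature that is not a horocycle. On these surfaces $H$ has no critical points.
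\end{theorem}

For $\eps=1$ this is the result of \cite{AlR}; see also \cite{AL}.

\subsection{The differential $\widehat Q$}

Let $f=1/(H+i\tau)$. By (\ref{hol}), $\widehat Q$ is holomorphic if and only if $X=0$ on $\Omega$. In that case $Z=\zeta k$ and (\ref{X0}) holds.

\begin{theorem}
There is a non-CMC surface with holomorphic $\widehat Q$ in $\Mm$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\tau=0$ and $\kappa<0$;
\item[(ii)] $\tau\ne0$, $\eps=1$ and $\kappa>8\tau^2$;
\item[(iii)] $\tau\ne0$, $\eps=-1$ and $\kappa>-4\tau^2$.
\end{enumerate}
In cases (i) and (iii) no such surface is compact.
\end{theorem}

\noindent{\it Proof.} Suppose $c<0$. Then $\zeta$ is real. As $\Ga$ is real, (\ref{X0}) forces $\tau=0$, which is case (i).

For an example, scale so that $\kappa=-1$, and take the graph $t=t(r)$ in (\ref{metric}) defined by
\[
\frac{t'}{\sqrt{1+\eps t'^2}}=\psi(r):=\frac{e^r}{2\cosh r}.
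\]
Then $Z=\pm\psi$ and $2H=\pm(\psi\cosh r)'/\cosh r=\pm\psi$. So $X=0$ and $H$ is not constant. For $\eps=1$, examples were given in \cite{FM}.

If $\eps=-1$, a surface projects locally diffeomorphically to the hyperbolic plane, so it is not compact. If $\eps=1$, then (\ref{X0}) gives $4H^2\le-\kappa$ on $\Omega$, and hence on $\Sigma$ by Sard's theorem. But a compact surface has $4H^2>-\kappa$ where it touches an enclosing vertical circular cylinder.

Suppose now $c>0$, and put $\sigma=c^{-1/2}$. Changing the sign of the frame if necessary, we have $Z=i\sigma k$. The reality of $\Ga$ means $\sigma\tau\,e_1H=2u|k|^2$. Since $u$ is not locally constant, $\tau\ne0$, and then $u\ne0$ on $\Omega$. From (\ref{X0}) and (\ref{u}) we obtain
\begin{equation}\label{data}
\begin{gathered}
u^2+\eps\sigma^2(H^2+\tau^2)=1,\qquad e_1H=\frac{2u|k|^2}{\sigma\tau},\qquad e_1u=-\frac{2\eps\sigma H|k|^2}{\tau},\\
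Z=i\sigma k,\qquad \Ga=\frac{2uH}{\sigma\tau},\qquad P=-k+\frac{2i|k|^2}\tau .
\end{gathered}
\end{equation}
If $\eps=1$, the first equation requires $c>\tau^2$, which is case (ii). If $\eps=-1$, we are in case (iii). There $|u|\ge1$, so $dH$ cannot vanish on $\pa\Omega$. Hence $\Omega=\Sigma$, and $\Sigma$ is not compact.

It remains to construct examples in cases (ii) and (iii). Let $\varrho=\tau^2/c$, so that $\varrho>0$ and $1-\eps\varrho>0$. The Killing field $Y=\pa_\vartheta$ of (\ref{metric}) satisfies
\begin{equation}\label{Y}
|Y|^2=1-y^2/\varrho,\qquad y:=\la Y,\xi\ra .
\end{equation}
Near $r=0$ there is a $Y$-invariant space-like unit field $e_1\perp Y$ with $\la e_1,\xi\ra=\sqrt\varrho$. The flow of $Y$ carries an integral curve of $e_1$ to a surface, on which $u\ne0$.

Take $e_2=Y/|Y|$. Then $Z=\sqrt\varrho-iy/|Y|$ and $\Ga=-e_1\log|Y|$. The real and imaginary parts of the first equation in (\ref{Z}) are
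\[
\sqrt\varrho\;e_1|Y|=2uH|Y|,\qquad e_1y=-2u\tau|Y| .
\]
Differentiating (\ref{Y}), we find $H=\tau y/(\sqrt\varrho\,|Y|)$, which is not constant. Thus $Z=-i\sqrt\varrho\,k/\tau$ and $X=0$, so $\widehat Q$ is holomorphic. $\square$

\medskip\noindent{\it Remark 2.} For $\eps=1$, $\kappa<0$ and $\tau\ne0$, the classification in \cite{FM} allows the exceptional surfaces of their Example 3.3. By Theorem 3, there are no such surfaces. The existence argument given there obtains a function $g(H)$ from a differential equation that contains a coordinate $t$ as a parameter, whereas $g$ has to be independent of $t$.

\subsection{A torus in the Berger spheres}

Let $\eps=1$ and $\kappa>8\tau^2>0$, so that $0<\varrho<1$ and $\kappa=4c(1+\varrho)$. As in \cite{T}, we identify $\Ee$ with the unit sphere $\mathbb S^3\subset\mathbb C^2$ carrying the metric
\[
\frac4\kappa\Big(\la\cdot,\cdot\ra_0+\Big(\frac{4\tau^2}\kappa-1\Big)\la\cdot,V\ra_0^2\Big),\qquad V=(iz_1,iz_2),\quad \xi=\frac\kappa{4\tau}V,
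\]
where $\la\cdot,\cdot\ra_0$ is the round metric.

\begin{theorem}
The set $\mathcal T=\{|4z_1z_2+1-\varrho|=1+\varrho\}$ is an immersed torus with non-constant mean curvature and holomorphic $\widehat Q$. Every non-CMC surface with holomorphic $\widehat Q$ in this Berger sphere is contained in $\mathcal T$, up to an isometry. The compact ones are the finite coverings of this torus.
\end{theorem}

\noindent{\it Proof.} The orbits of the Killing field $Y=\frac{\sqrt\kappa}2(iz_1,-iz_2)$ are the fibers of the circle bundle
\[
\mathbb S^3\to\mathbb S^2,\qquad (z_1,z_2)\mapsto\big(2z_1z_2,\,|z_1|^2-|z_2|^2\big)=\big(\sqrt{1-x^2}\,e^{i\varphi},\,x\big).
\]
We have $y=2\tau x/\sqrt\kappa$ and $|Y|^2=1-x^2/(1+\varrho)$, so (\ref{Y}) holds. The field $\xi$ projects to $\frac\kappa{2\tau}\pa_\varphi$, and the quotient metric is
\[
\frac{dx^2}{\kappa(1-x^2)}+\frac{4\tau^2}{\kappa^2}\,\frac{1-x^2}{|Y|^2}\,d\varphi^2 .
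\]
The set $\mathcal T$ is the preimage of the closed curve
\[
\gamma(s)=\big(e^{is}(\varrho\cos s+i\sin s),\ \sqrt{1-\varrho^2}\,\cos s\big).
\]
This is a figure eight with one transversal double point, the hippopede of Eudoxus. Along it,
\[
1-x^2=\varrho^2\cos^2s+\sin^2s,\qquad |Y|^2=\varrho\cos^2s+\sin^2s,\qquad \dot\varphi=\frac{(1+\varrho)|Y|^2}{1-x^2}.
\]
It follows that $|\dot\gamma|^2=1/(4c)$ and $\la\dot\gamma,\xi\ra=\tau/(2c)$. So $\mathcal T$ is an immersed torus. With a suitable sign, its unit tangent field $e_1\perp Y$ satisfies $\la e_1,\xi\ra=\sqrt\varrho$. Moreover, $u^2=(1-\varrho)\sin^2s/|Y|^2$ vanishes only on two orbits. The computation following (\ref{Y}) shows that $\widehat Q$ is holomorphic and $H$ is not constant.

Now let $\Sigma$ be any non-CMC surface with holomorphic $\widehat Q$. By (\ref{data}), at a point of $\pa\Omega$ we have $u=0$, $H^2=c-\tau^2>0$ and $du\ne0$. So $\pa\Omega$ is locally contained in the regular curve $\{u=0\}$. On a side of this curve belonging to $\Omega$, $|dH|$ is comparable to $|u|$. Thus the Hessian of $H$ is non-zero at the point, and $H$ cannot be constant on the other side. Therefore $\overline\Omega$ is open, and so equals $\Sigma$.

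The frame defined by $Z=i\sigma k$ is smooth, and (\ref{data}) holds on all of $\Sigma$. These equations determine the metric and the data near a point from the value of $(H,u)$ at that point. This value lies on an ellipse, along which it moves with non-zero speed. The torus $\mathcal T$ therefore realizes every point of the ellipse. By Lemma \ref{cong}, $\Sigma$ is locally congruent to $\mathcal T$, and in particular analytic. After one isometry, its whole image lies in $\mathcal T$. Since the two sheets of $\mathcal T$ cross transversally, the immersion lifts to a local diffeomorphism into the torus. This is a finite covering if $\Sigma$ is compact. $\square$

\begin{thebibliography}{99}
\small
\bibitem{AR} U. Abresch, H. Rosenberg, A Hopf differential for constant mean curvature surfaces in $\mathbb S^2\times\Rr$ and $\mathbb H^2\times\Rr$, {\it Acta Math.} 193 (2004), 141--174.
\bibitem{AR2} U. Abresch, H. Rosenberg, Generalized Hopf differentials, {\it Mat. Contemp.} 28 (2005), 1--28.
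\bibitem{AlR} H. Alencar, H. Rosenberg, Only constant mean curvature surfaces in $E(\kappa,\tau)$, $\tau\ne0$, have a holomorphic original Abresch--Rosenberg differential, arXiv:2610.41197.
\bibitem{AL} H. Ara\'ujo, M. L. Leite, Surfaces in $\mathbb S^2\times\Rr$ and $\mathbb H^2\times\Rr$ with holomorphic Abresch--Rosenberg differential, {\it Differential Geom. Appl.} 29 (2011), 271--278.
\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, {\it J. Math. Pures Appl.} 36 (1957), 235--249.
\bibitem{BT} D. A. Berdinsky, I. A. Taimanov, Surfaces in three-dimensional Lie groups, {\it Siberian Math. J.} 46 (2005), 1005--1019.
\bibitem{CL} M. P. Cavalcante, J. H. de Lira, Examples and structure of CMC surfaces in some Riemannian and Lorentzian homogeneous spaces, {\it Michigan Math. J.} 55 (2007), 163--181; arXiv:math/0511530.
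\bibitem{D} B. Daniel, Isometric immersions into 3-dimensional homogeneous manifolds, {\it Comment. Math. Helv.} 82 (2007), 87--131.
\bibitem{FM} I. Fern\'andez, P. Mira, A characterization of constant mean curvature surfaces in homogeneous 3-manifolds, {\it Differential Geom. Appl.} 25 (2007), 281--289; arXiv:math/0512280.
\bibitem{Mac} S. MacLane, The universality of formal power series fields, {\it Bull. Amer. Math. Soc.} 45 (1939), 888--890.
\bibitem{M} J. M. Manzano, Dual quadratic differentials and entire minimal graphs in Heisenberg space, arXiv:1708.06671.
\bibitem{T} F. Torralbo, Rotationally invariant constant mean curvature surfaces in homogeneous 3-manifolds, {\it Differential Geom. Appl.} 28 (2010), 593--607.
\end{thebibliography}

\end{document}
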